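\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\eee}{\mathbf{e}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Ru}{\overline{R}}
\newcommand{\lmn}{L_{m/n}}
\newcommand{\xt}{\widetilde{x}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title{Two short proofs on torus knots and the rational DAHA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
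Gorsky, Oblomkov, Rasmussen and Shende showed that the HOMFLY polynomial of the $(m,n)$ torus knot is the graded character of the hook multiplicity spaces in the finite dimensional simple module of the rational DAHA. We deduce this from the case of the unknot by a telescoping product, using neither Jones's formula nor Ocneanu's formula for the weights of the Markov trace. We also derive their description of the filtrations and differentials as $m\to\infty$ from a commutator identity for Dunkl operators, and obtain an explicit stable range.
\end{abstract}

\maketitle

\section{Introduction}

The HOMFLY polynomial $P_K(a,q)$ of a knot $K$ is the Euler characteristic of a triply graded homology theory due to Khovanov and Rozansky \cite{KR}. For torus knots, Gorsky, Oblomkov, Rasmussen and Shende \cite{GORS} proposed a model for this homology, and for the differentials $d_N$ which should lead from it to $\mathfrak{sl}_N$ homology. We give short proofs of two theorems from their paper: the model has the right Euler characteristic, and its stable limit is an explicit Koszul complex.

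Let $m\ge 1$ and $n\ge 2$ be coprime, and let $\hh$ be the reflection representation of $S_n$. The rational Cherednik algebra $\Hh_{m/n}$ of $S_n$ has exactly one finite dimensional simple module $\lmn$ \cite[Thm.~1.2]{BEG}. It is graded by the Euler element $\mathbf h$. Write $P_{m,n}$ for the reduced HOMFLY polynomial of the $(m,n)$ torus knot.

\begin{theorem}[{\cite[Prop.~1.1 and Thm.~3.7]{GORS}}]\label{thm:euler}
For all coprime $m,n$ as above,
\[
P_{m,n}(a,q)=a^{(m-1)(n-1)}\sum_{k=0}^{n-1}(-a^2)^k
\tr\bigl(q^{2\mathbf h};\Hom_{S_n}(\Lambda^k\hh,\lmn)\bigr).
\]
\end{theorem}

The proof in \cite{GORS} evaluates the two sides separately. On the right it uses the character formula of \cite{BEG}, the Cauchy identity and the hook formula for Schur functions. On the left it uses Jones's formula \cite{J}, which rests on Ocneanu's computation of the weights of the Markov trace, and a resummation of that formula \cite{G1}. The extension to colored invariants in \cite{EGL} also starts from a known formula for the knot invariant.

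We leave the weights unknown. Since the Markov trace is multiplicative, $P_{m,n}$ is, up to a simple factor, the $n$th coefficient of $H(z)/H(q^{2m}z)$ for one series $H$ which depends on neither $m$ nor $n$. The $(1,n)$ torus knots are trivial, and this determines $H(z)/H(q^2z)$. The general ratio is a product of $m$ such factors, and the same product is visible in the character of $\lmn$.

Several ingredients are old, and are included with their proofs. Lemma~\ref{lem:jones} is Jones's argument with roots of the full twist \cite[\S9]{J}. Proposition~\ref{prop:L} follows Dunkl \cite{D2} and Chmutova--Etingof \cite{CE}. The generating function on the Cherednik side is a specialization of one in \cite[\S3]{GORS}. Ratios such as $H(z)/H(q^2z)$ are familiar from the work of Ram \cite{Ram} and Morton \cite{Mo} on Coxeter braids; see also \cite{MM}. The simplification lies in using the unknot to determine this ratio and then telescoping.

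\vspace{2mm}

For the third grading, \cite{GORS} constructs an algebraic filtration $\fF^{alg}$ and an inductive filtration $\fF^{ind}$ on $\lmn$, which we recall in Section~\ref{sec:filt}. As $m\to\infty$ the module $\lmn$ becomes the polynomial ring $R=\CC[\hh]$, and $\Hom_{S_n}(\Lambda^*\hh,R)$ is the algebra of invariant differential forms on $\hh$. Define symmetric polynomials $u_0,\dots,u_{n-1}$ in terms of the elementary ones by
\begin{equation}\label{eq:u}
\sum_{k=0}^{n-1}\frac{u_k}{k+1}z^{k+1}\equiv
-\log\sum_{l=0}^n(-1)^l\frac{(n-l)!}{n!}\,e_l\,z^l \pmod{z^{n+1}},
\end{equation}
and put $\xi_k=\dd u_k/(k+1)$. Let $K\subset R$ be the space generated from the Vandermonde determinant by the Dunkl operators at $c=\infty$.

\begin{theorem}[{\cite[Prop.~1.7 and \S8]{GORS}}]\label{thm:stable}
Fix $n$.
\begin{enumerate}
\item The filtrations $\fF^{alg}$ and $\fF^{ind}$ agree in polynomial degree $\nu$ whenever $m>n(\lfloor\nu/2\rfloor+1)$.
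\item We have $R=\CC[u_1,\dots,u_{n-1}]\otimes K$. As $m\to\infty$, both filtrations converge in each degree to the increasing filtration $\fF$ defined by the grading $f(u^\alpha h)=2|\alpha|-\deg(u^\alpha h)$, where $h\in K$ is homogeneous.
\item We have
\[
\Hom_{S_n}(\Lambda^*\hh,\gr^{\fF}R)=\Lambda^*(\xi_1,\dots,\xi_{n-1})\otimes\CC[u_1,\dots,u_{n-1}],
\]
where $\xi_k$ and $u_k$ have $(a,q,t)$ degrees $(2,2k,2k+1)$ and $(0,2k+2,2k)$. For $N>0$, the differential $d_N$ is the odd derivation given by
\[
d_Nu_k=0,\qquad d_N\xi_k=\sum_{k_1+\dots+k_N=k}u_{k_1}\cdots u_{k_N}\qquad(k_i\ge1).
\]
The unreduced complex has the same description with all indices starting at $0$.
\end{enumerate}
\end{theorem}

In \cite{GORS}, part (1) is obtained for unspecified large $m$ by semicontinuity, after the limit has been characterized by a stability property. Ma \cite{Ma1} later proved, by a much longer argument, that $\fF^{alg}=\fF^{ind}$ for every $m>n$. She also proved the conjectured isomorphism with knot homology \cite{Ma2}. We neither use nor reprove these two results.

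Our proof of Theorem~\ref{thm:stable} is based on the identity $[Q_k,x_i]=Y_i^k$, where the $Y_i$ are rescaled Dunkl operators and the $Q_k$ are their normalized power sums. For finite $m$, Cramer's rule turns this identity into raising operators, which give (1). In the limit it says that $Q_k=\partial/\partial u_k$, and that $x_i$ acts on $\gr^\fF$ as $\sum u_kY_i^k$, which gives (2) and (3). The same substitution for $x_i$ occurs on the topological side in \cite{BGHW}. The polynomials \eqref{eq:u} are taken from \cite{GORS}; up to scale they are the finite free cumulants of \cite{Mar,AP}.

Theorem~\ref{thm:euler} is proved in Sections~\ref{sec:daha} and~\ref{sec:euler}. The proof of Theorem~\ref{thm:stable} occupies Sections~\ref{sec:filt} and~\ref{sec:stable}, and is independent of Section~\ref{sec:euler}.

\vspace{2mm}\noindent{\bf Grading conventions.}
We normalize $P$ by
\[
a^{-1}P(L_+)-aP(L_-)=(q^{-1}-q)P(L_0),\qquad P(\text{unknot})=1.
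\]
In Theorem~\ref{thm:euler} we have written out the sign $(-1)^k$ and the doubling of $\mathbf h$, as prescribed by Theorem~3.7 and the grading conventions of \cite{GORS}. We write $M(\nu)$ for the part of $M$ of \emph{polynomial} degree $\nu$. For Theorem~\ref{thm:stable}, all gradings and filtrations are shifted as in \cite[\S8]{GORS}, so that $1$ has degree zero. Thus a $k$-form with coefficients of degree $\nu$ and filtration grading $f$ has $a=2k$, $q=2\nu$ and $t=k+\nu-f$.

\section{The rational Cherednik algebra}\label{sec:daha}

\subsection{Dunkl operators}
On $\Ru=\CC[x_1,\dots,x_n]$ consider the operators
\[
T_i=\sum_{j\ne i}\frac{1}{x_i-x_j}(1-s_{ij}),\qquad D_i=\partial_i-cT_i .
\]
The $D_i$ commute with each other \cite{D1}, and $\sum D_i=\sum\partial_i$. The kernel of this sum is the ring $R$ generated by the elements $\xt_i=x_i-\frac1n\sum_jx_j$. The algebra $\Hh_c$ acts on $R$ through the $\xt_i$, the $D_i$ and $S_n$. When $c=m/n$, the element $\mathbf h$ acts on $R(\nu)$ by $\nu-(m-1)(n-1)/2$.

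\subsection{The finite dimensional representation}
Let $c=m/n$, and put
\[
G(z)=\prod_j(1-x_jz)^c,\qquad g_i(z)=\frac{G(z)}{1-x_iz},\qquad f_i=[z^m]\,g_i(z).
\]

\begin{proposition}\label{prop:L}
We have $\lmn=R/(f_1,\dots,f_n)$, and for $\sigma\in S_n$,
\begin{equation}\label{eq:char}
\sum_\nu q^{2\nu}\tr\bigl(\sigma;\lmn(\nu)\bigr)=\frac{\det_\hh(1-q^{2m}\sigma)}{\det_\hh(1-q^2\sigma)}.
\end{equation}
\end{proposition}

\begin{proof}
From $\sum g_i=nG-zG'/c$ we get $\sum f_i=0$. For $j\ne i$, both $\partial_jg_i$ and $cT_jg_i$ equal $-czg_i/(1-x_jz)$, so $D_jf_i=0$. Then also $D_if_i=-\sum_{j\ne i}D_if_j=0$. Thus the $f_i$ lie in $R$. Since $[D_j,\xt_i]\in\CC[S_n]$, the ideal they generate is a submodule. Let $M$ be the quotient.

Suppose all the $f_i$ vanish at $x\in\CC^n$. Put $\varphi(y)=\prod(y-x_i)$, and let $\psi(y)$ be the polynomial part of $\varphi^c=y^mG(1/y)$. Then $\psi(x_i)=f_i(x)=0$, so $\psi'-c\psi\varphi'/\varphi$ is a polynomial. It vanishes at infinity because $\psi=\varphi^c+O(1/y)$, so it is zero. Hence $\psi^n=\varphi^m$, and coprimality forces $x_1=\dots=x_n$.

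It follows that $M$ is finite dimensional. As $R$ is a polynomial ring in $n-1$ variables, $f_1,\dots,f_{n-1}$ form a regular sequence, and they span a copy of $\hh$ in degree $m$. The Koszul resolution gives \eqref{eq:char} for $M$. Finally, every composition factor of $M$ is $\lmn$, and the lowest eigenvalue of $\mathbf h$ on $M$ has multiplicity one. So $M=\lmn$.
\end{proof}

\section{Euler characteristic}\label{sec:euler}

We compare both sides of Theorem~\ref{thm:euler} with the coefficients of one product. Put
\[
\Pi_m(z)=\prod_{j=0}^{m-1}\frac{1-a^2q^{2j}z}{1-q^{2j}z},\qquad
\kappa_m=\frac{(1-a^2)(1-q^{2m})}{1-q^2}.
\]

\subsection{The representation}
\begin{proposition}\label{prop:alg}
$\displaystyle\kappa_m\sum_{k,\nu}(-a^2)^kq^{2\nu}\dim\Hom_{S_n}(\Lambda^k\hh,\lmn(\nu))=[z^n]\,\Pi_m(z)$.
\end{proposition}

\begin{proof}
By \eqref{eq:char} and orthogonality of characters, the left side is
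\[
\frac1{n!}\sum_{\sigma\in S_n}\frac{\det(1-a^2\sigma)\det(1-q^{2m}\sigma)}{\det(1-q^2\sigma)},
\]
where the factor $\kappa_m$ has turned determinants on $\hh$ into determinants on $\CC^n=\hh\oplus\CC$. Each $r$-cycle of $\sigma$ contributes the factor $t_r=(1-a^{2r})\sum_{j=0}^{m-1}q^{2jr}$. By the exponential formula the average is $[z^n]\exp\sum_rt_rz^r/r=[z^n]\,\Pi_m(z)$.
\end{proof}

\subsection{The knot}
In this subsection we allow $n=1$. Put $q=e^\hbar$. The Hecke algebra $\aA_n$ is the quotient of the group algebra of the braid group over $\CC[[\hbar]]$ by the relations $(b_i-q^{-1})(b_i+q)=0$ on the standard generators. It is a flat deformation of the semisimple algebra $\CC[S_n]$, so we may fix an isomorphism $\aA_n\cong\CC[S_n][[\hbar]]$ which is the identity modulo $\hbar$. Each irreducible representation $V$ of $S_n$ then gives a character $\chi_V$ of $\aA_n$.

For a braid $\beta$ on $n$ strands with exponent sum $e(\beta)$ and closure $\widehat\beta$, let
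\[
\tau_n(\beta)=(a/q)^n\,a^{-e(\beta)}\,\frac{a^{-1}-a}{q^{-1}-q}\,P(\widehat\beta).
\]
By the skein relation, $\tau_n$ extends to a trace on $\aA_n$ with values in $\CC((\hbar))[a^{\pm1}]$. The usual formula for $P$ of a split link reads
\begin{equation}\label{eq:mult}
\tau_{k+l}(\beta\otimes\beta')=\tau_k(\beta)\,\tau_l(\beta').
\end{equation}
Since $\aA_n$ is a product of matrix algebras, $\tau_n=\sum_Vw_V\chi_V$ for some weights $w_V$. We write $w_{n,k}$ for the weight of $\Lambda^k\hh$, and set $w_{n,-1}=w_{n,n}=0$.

Let $\gamma=b_1\cdots b_{n-1}$. The $(m,n)$ torus knot is the closure of $\gamma^m$.

\begin{lemma}[Jones]\label{lem:jones}
If $m$ is coprime to $n$, then $q^{m(n-1)}\tau_n(\gamma^m)=\sum_k(-q^{2m})^kw_{n,k}$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. Otherwise let $d=\dim V$, and let $r$ be the multiplicity of $-1$ as an eigenvalue of a transposition on $V$. Each $b_i$ has determinant $(-1)^rq^{2r-d}$ on $V[[\hbar]]$. The full twist $\gamma^n$ is central, so it acts by a scalar congruent to $1$ modulo $\hbar$. Taking determinants shows that this scalar is $\theta^n$, where $\theta=q^{(n-1)(2r/d-1)}$.

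Thus $\gamma/\theta$ has finite order, and the traces of its powers do not depend on $\hbar$. Setting $\hbar=0$, we see that $\theta^{-m}\chi_V(\gamma^m)$ is the trace of an $n$-cycle on $V$. This is $(-1)^k$ if $V=\Lambda^k\hh$, and zero for all other $V$. For $V=\Lambda^k\hh$ we have $r/d=k/(n-1)$, so $\theta=q^{2k-(n-1)}$.
\end{proof}

\begin{lemma}\label{lem:ratio}
There is a series $H(z)$ with constant term $1$ such that, for an indeterminate $s$ and all $n\ge1$,
\[
(1-s)\sum_k(-s)^kw_{n,k}=[z^n]\,\frac{H(z)}{H(sz)}.
\]
\end{lemma}

\begin{proof}
Let $\eee^+_k,\eee^-_k\in\aA_k$ be the idempotents corresponding to the symmetrizer and the antisymmetrizer of $S_k$. Put
\[
H(z)=1+\sum_{k\ge1}\tau_k(\eee_k^+)z^k,\qquad E(z)=1+\sum_{k\ge1}\tau_k(\eee_k^-)(-z)^k .
\]
The value of $\chi_V$ on the idempotent $\eee_k^-\otimes\eee_{n-k}^+$ is its rank, which can be computed at $\hbar=0$. By Frobenius reciprocity it is the multiplicity of $V$ in
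\[
\mathrm{Ind}_{S_k\times S_{n-k}}^{S_n}(\mathrm{sign}\otimes\mathrm{triv})=\Lambda^k\CC^n=\Lambda^k\hh\oplus\Lambda^{k-1}\hh .
\]
Hence $\tau_n(\eee_k^-\otimes\eee_{n-k}^+)=w_{n,k}+w_{n,k-1}$ for $0\le k\le n$. Multiply by $(-s)^k$, sum over $k$, and use \eqref{eq:mult}:
\[
[z^n]\,E(sz)H(z)=(1-s)\sum_k(-s)^kw_{n,k}.
\]
The case $s=1$ shows that $E=1/H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Combining the two lemmas at $s=q^{2m}$ with the definition of $\tau_n$, we get
\begin{equation}\label{eq:knot}
\kappa_m\,(q/a)^{(m-1)(n-1)}P_{m,n}=[z^n]\,\frac{H(z)}{H(q^{2m}z)}
\end{equation}
for all coprime $m,n\ge1$. For $m=1$ every $n$ is allowed and the knot is trivial, so the left side is $1-a^2$. Therefore
\[
\frac{H(z)}{H(q^2z)}=\frac{1-a^2z}{1-z},\qquad\text{and so}\qquad
\frac{H(z)}{H(q^{2m}z)}=\prod_{j=0}^{m-1}\frac{H(q^{2j}z)}{H(q^{2j+2}z)}=\Pi_m(z).
\]
Now compare \eqref{eq:knot} with Proposition~\ref{prop:alg}, recalling that $2\mathbf h$ acts on $\lmn(\nu)$ by $2\nu-(m-1)(n-1)$.
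\end{proof}

\begin{example}
For $(m,n)=(3,2)$ we have $[z^2]\,\Pi_3=(t_1^2+t_2)/2=\kappa_3(1+q^4-a^2q^2)$. This gives the polynomial $a^2q^{-2}+a^2q^2-a^4$ of the trefoil.
\end{example}

\section{Filtrations on $\lmn$}\label{sec:filt}

\subsection{A commutator}
Let $p_k$ be the $k$th power sum. Put $\varepsilon=-1/c$ and
\[
Y_i=\varepsilon D_i=T_i+\varepsilon\partial_i,\qquad
Q_k=\frac{p_{k+1}(Y)}{(k+1)\varepsilon}\quad(0\le k\le n-1).
\]
These operators commute with each other. The operator $Q_k$ also commutes with $S_n$, and it lowers degree by $k+1$. Note that $Q_0=\sum\partial_i$. The following identity is standard.

\begin{lemma}\label{lem:comm}
On $\Ru$ we have $[Q_k,x_i]=Y_i^k$. The matrix entries of $Q_k$ are polynomials in $\varepsilon$.
\end{lemma}

\begin{proof}
From the definition, $[Y_j,x_i]=-s_{ij}$ for $j\ne i$, and $[Y_i,x_i]=\varepsilon+\sum_{j\ne i}s_{ij}$. Hence
\[
[p_{k+1}(Y),x_i]=(k+1)\varepsilon Y_i^k+\sum_{j\ne i}\sum_{r=0}^k\bigl(Y_i^rY_j^{k-r}-Y_j^rY_i^{k-r}\bigr)s_{ij},
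\]
and each inner sum is zero. The second claim follows from the first and from $Q_k(1)=0$, by induction on degree.
\end{proof}

In particular, the operators and their commutation relations make sense at $\varepsilon=0$.

Let $W$ be the Vandermonde determinant and $\ell=\binom n2$ its degree. Since there is no nonzero antisymmetric polynomial of smaller degree, $W$ is killed by the $Q_k$ and by the $p_k(Y)$ with $k\ge 1$. We will use Opdam's formula (\cite{O}; see \cite[Thm.~4.1]{EM}), which in our normalization is
\begin{equation}\label{eq:opdam}
W(Y)\,W=n!\prod_{r=2}^n\prod_{j=1}^{r-1}(r+j\varepsilon).
\end{equation}
This constant is nonzero for $-1<\varepsilon\le0$.

\begin{lemma}\label{lem:harm}
The space $\CC[Y]\,W$ has dimension $n!$, both in $\lmn$ for $m>n$ and in $R$ for $\varepsilon=0$.
\end{lemma}

\begin{proof}
It is a cyclic module over the coinvariant algebra of $S_n$. That algebra has dimension $n!$, and each of its nonzero ideals contains the Vandermonde determinant. By \eqref{eq:opdam} the annihilator of $W$ is zero.
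\end{proof}

\subsection{The algebraic filtration}
Let $\af\subset R$ be the ideal generated by the homogeneous invariants of positive degree. The Dunkl form $(f,g)=(f(D)g)(0)$ is nondegenerate on $\lmn$ \cite{DO}. Put $K_j=(\af^{j+1}\lmn)^\perp$ for $j\ge 0$, and $K_j=0$ for $j<0$. In our indexing, the definition in \cite[\S4.2]{GORS} is
\begin{equation}\label{eq:falg}
\fF^{alg}_i\lmn(\nu)=K_{\lfloor(i+\nu)/2\rfloor}(\nu).
\end{equation}
Multiplication by $p$ is adjoint to $p(D)$. So, as also noted in \cite{Ma1},
\[
K_j=\{g\in\lmn: Q^\beta g=0\text{ whenever }|\beta|=j+1\},\qquad Q^\beta=Q_1^{\beta_1}\cdots Q_{n-1}^{\beta_{n-1}}.
\]
Equivalently, $K_j$ is the joint kernel of all products of $j+1$ operators $p_k(D)$ with $k\ge1$.

\subsection{The inductive filtration}
Let $\eee$ and $\eee_-$ be the symmetrizer and antisymmetrizer. The definition of $\fF^{ind}$ depends on two known isomorphisms.
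\begin{itemize}
\item For $c=m/n>1$, multiplication by $W$ identifies $\eee L_{c-1}$ with $\eee_-L_c$, and intertwines the operators $p_k(D)$ of the two modules \cite{H,BEG}.
\item For $m,n\ge2$ there is an isomorphism of graded rings $\rho:\eee\lmn\to\eee L_{n/m}$ which, for every $k$, sends $\pi_k=p_k(\xt)/n$ to the corresponding element $p_k(\xt)/m$ \cite{G2}.
\end{itemize}
Let $\gG_r\subset\Hh_c$ be the span of products of a permutation with at most $r$ of the $\xt_i$ and $D_i$. One puts $\eee L_{1/n}=\CC$ in level $0$, transports the filtration of $\eee L_{n/m}$ to $\eee\lmn$ by $\rho$ when $1<m<n$, and sets
\[
\fF^{ind}_iL_c=\sum_r\gG_r\cdot W\,\fF^{ind}_{i-r+\ell}\,\eee L_{c-1}\qquad(c>1).
\]
The recursion follows the Euclidean algorithm, so it terminates. Along it we see that $1\in\fF_0^{ind}$ always: if this holds for $c-1$, then $W\in\fF^{ind}_{-\ell}L_c$, and \eqref{eq:opdam} applies.

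The next inclusion is proved along the lines of \cite[\S\S2.6, 4.2]{GORS}.

\begin{proposition}\label{prop:incl}
We have $\fF^{ind}\subset\fF^{alg}$.
\end{proposition}

\begin{proof}
The filtrations agree on $\eee L_{1/n}$, so it suffices to check that each step of the recursion respects \eqref{eq:falg}. The $Y_i$ and $S_n$ preserve $K_j$. By Lemma~\ref{lem:comm}, $[Q_k,\xt_i]$ commutes with all the $Q$'s, so $\xt_iK_j\subset K_{j+1}$. Hence $\gG_r\fF_i^{alg}\subset\fF^{alg}_{i+r}$. Multiplication by $W$ takes $\eee K_j$ to $K_j$ and raises degree by $\ell$, so it lowers the index of $\fF^{alg}$ by $\ell$.

It remains to see that $\rho$ preserves $K_j$. On symmetric polynomials, $\Delta=p_2(D)$ is the differential operator $\sum_i\partial_i^2-c\sum_{i\ne j}(x_i-x_j)^{-1}(\partial_i-\partial_j)$. The action of $n\Delta$ on polynomials in the $\pi_k$ is therefore determined by
\begin{align*}
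n\Delta\pi_k&=k(k-1)(m+n-1)\pi_{k-2}-kmn\sum_{r=0}^{k-2}\pi_r\pi_{k-2-r},\\
n\sum_i\partial_i\pi_k\,\partial_i\pi_l&=kl(\pi_{k+l-2}-\pi_{k-1}\pi_{l-1}),
\end{align*}
both of which follow from $n\partial_i\pi_k=k(\xt_i^{\,k-1}-\pi_{k-1})$. The right sides are symmetric in $m$ and $n$, so $\rho$ intertwines $n\Delta$ with $m\Delta$. By Lemma~\ref{lem:comm}, $[\Delta,\xt_i]=2D_i$ on $R$, whence $(\ad\Delta)^kp_k(\xt)=2^kk!\,p_k(D)$. So $\rho$ intertwines each $p_k(D)$ with a nonzero multiple of its counterpart.
\end{proof}

\subsection{Raising operators}
Put $I_j=\bigoplus_\nu\fF^{ind}_{2j-\nu}L_c(\nu)$, with $\eee L_c$ in place of $L_c$ if $c<1$. By definition, the $Y_i$, the group $S_n$ and the map $W:\eee L_{c-1}\to L_c$ all take $I_j$ to $I_j$, while $\xt_iI_j\subset I_{j+1}$.

The cofactors of the Vandermonde matrix give polynomials $C_{li}(y)$ such that
\[
\sum_iy_i^kC_{li}(y)=\delta_{kl}W(y)\qquad(0\le k,l\le n-1).
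\]
For $l\ge1$, let $B_l=\sum_i\xt_iC_{li}(Y)$. Since $\sum_iC_{li}=0$, we may replace $\xt_i$ by $x_i$ in this sum. Thus
\begin{equation}\label{eq:raise}
B_lI_j\subset I_{j+1},\qquad[Q_k,B_l]=\delta_{kl}\,W(Y).
\end{equation}

\begin{proposition}\label{prop:range}
If $c=m/n>j+1$, then $K_j\subset I_j$ in $L_c$.
\end{proposition}

\begin{proof}
We first construct, for every multi-index $\alpha$ and every $c=m/n>|\alpha|$, an element $v_\alpha\in\eee I_{|\alpha|}$ such that $Q^\beta v_\alpha=\delta_{\alpha\beta}$ whenever $|\beta|=|\alpha|$. Take $v_0=1$. Suppose that $|\alpha|=j$ and $c>j+1$, and that $v_\alpha\in\eee L_{c-1}$ has been constructed. A suitable multiple $g_\alpha$ of $Wv_\alpha\in L_c$ satisfies
\begin{equation}\label{eq:g}
g_\alpha\in I_j,\qquad Q^\beta g_\alpha=\delta_{\alpha\beta}W\quad\text{for }|\beta|=j.
\end{equation}
For $|\beta|=j+1$ we then have $Q^\beta g_\alpha=0$, and \eqref{eq:raise} gives
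\[
Q^\beta B_lg_\alpha=\beta_l\,W(Y)\,Q^{\beta-1_l}g_\alpha,
\]
where $1_l$ is the $l$th unit vector. By \eqref{eq:opdam} this is a nonzero constant if $\beta=\alpha+1_l$, and it is zero otherwise. So a multiple of $\eee B_lg_\alpha$ serves as $v_{\alpha+1_l}$.

Now let $g\in K_j$. We have $\dim K_0=\dim L_c/\af L_c\le n!$, so $K_0=\CC[Y]\,W$ by Lemma~\ref{lem:harm}. For $|\alpha|=j$ we can therefore write $Q^\alpha g=h_\alpha(Y)W$. By \eqref{eq:g}, the element $\sum_\alpha h_\alpha(Y)g_\alpha$ lies in $I_j$ and differs from $g$ by an element of $K_{j-1}$. Induction on $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(1)]
Each of $Q_1,\dots,Q_{n-1}$ lowers degree by at least $2$, so $L_c(\nu)\subset K_{\lfloor\nu/2\rfloor}$. Hence $\fF_i^{alg}L_c(\nu)=K_j(\nu)$, where $j=\min(\lfloor(i+\nu)/2\rfloor,\lfloor\nu/2\rfloor)$. By Proposition~\ref{prop:range} this space lies in $\fF^{ind}_{2j-\nu}\subset\fF_i^{ind}$. The opposite inclusion is Proposition~\ref{prop:incl}.
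\end{proof}

\section{Stable $\mathfrak{sl}(N)$ homology}\label{sec:stable}

In this section $\varepsilon=0$ unless we say otherwise. Then $Y_i=T_i$ commutes with multiplication by symmetric polynomials.

\subsection{The limiting filtration}
By \eqref{eq:u}, $u_k$ is a nonzero multiple of $e_{k+1}$ plus a polynomial in $e_1,\dots,e_k$. So $u_0,\dots,u_{n-1}$ freely generate $\Ru^{S_n}$. Also $u_0=e_1/n$, so that $\xt_i=x_i-u_0$. Write $\xi_k=\sum_i\xi_{k,i}\,\dd x_i$.

\begin{lemma}\label{lem:dual}
For all $r\ge0$ we have $\sum_iT_i^r\xi_{k,i}=\delta_{rk}$.
\end{lemma}

\begin{proof}
Let $\bar e_l=(-1)^l\frac{(n-l)!}{n!}e_l$. The polynomial $\partial_ie_l$ is $e_{l-1}$ in the variables other than $x_i$. From this we get $T_i\partial_ie_l=-(n-l+1)\partial_ie_{l-1}$ and $\sum_i\partial_ie_l=(n-l+1)e_{l-1}$, that is,
\[
T_i\partial_i\bar e_l=\partial_i\bar e_{l-1},\qquad\sum_i\partial_i\bar e_l=-\bar e_{l-1}\qquad(1\le l\le n).
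\]
Differentiating \eqref{eq:u} gives
\[
\sum_k\xi_{k,i}z^{k+1}\equiv-\frac{\sum_l\partial_i\bar e_l\,z^l}{\sum_l\bar e_l\,z^l}\pmod{z^{n+1}}.
\]
The denominator is symmetric. Hence $T_i\xi_{k,i}=\xi_{k-1,i}$, where $\xi_{-1,i}=0$, and $\sum_i\xi_{k,i}=\delta_{k0}$.
\end{proof}

\begin{proposition}\label{prop:weyl}
We have $\Ru=\CC[u_0,\dots,u_{n-1}]\otimes K$, with $Q_k$ acting as $\partial/\partial u_k\otimes1$. Consequently $R=\ker Q_0=\CC[u_1,\dots,u_{n-1}]\otimes K$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:comm} and the Jacobi identity, $[[Q_r,u_k],x_i]=[T_i^r,u_k]=0$. So $[Q_r,u_k]$ is multiplication by its value at $1$, namely $Q_r(u_k)$. For general $\varepsilon$ we have $Y_iu_k=\varepsilon(k+1)\xi_{k,i}$. At $\varepsilon=0$ this yields
\[
[Q_r,u_k]=Q_r(u_k)=\frac{k+1}{r+1}\sum_iT_i^r\xi_{k,i}=\delta_{rk}.
\]
Thus $\Ru$ is a module over a Weyl algebra, and the $Q_r$ act locally nilpotently. By Taylor's formula such a module is $\CC[u_0,\dots,u_{n-1}]\otimes\bigcap_r\ker Q_r$; the projection onto the joint kernel is $\sum_\alpha(-u)^\alpha Q^\alpha/\alpha!$. The joint kernel has dimension $n!$, the rank of $\Ru$ over $\Ru^{S_n}$. It contains $K=\CC[T]\,W$, and so equals $K$ by Lemma~\ref{lem:harm}.
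\end{proof}

We call the degree in the first tensor factor the \emph{$u$-degree}.

\begin{proof}[Proof of Theorem~\ref{thm:stable}(2)]
Fix $j\ge0$ and $\nu$. For $m>\nu$ we have $\lmn(\nu)=R(\nu)$. The subspace $K_j(\nu)$ has dimension $\dim(R/\af^{j+1})(\nu)$, and it is the kernel of the linear map $(Q^\beta)_{|\beta|=j+1}$, which depends polynomially on $\varepsilon=-n/m$. At $\varepsilon=0$ the kernel is the part of $R(\nu)$ of $u$-degree at most $j$. This is a complement to $\af^{j+1}(\nu)$, so it has the same dimension. The kernels therefore converge to it in the Grassmannian. By \eqref{eq:falg}, $\fF^{alg}$ converges to $\fF$, and by part (1) so does $\fF^{ind}$.
\end{proof}

\subsection{Invariant forms}
Operators on $\Ru$ act on differential forms through their coefficients. By Solomon's theorem \cite{S}, the invariant polynomial forms of a finite reflection group are the exterior algebra, over the ring of invariants, on the differentials of any set of basic invariants. For $\CC^n$ this is $\Lambda^*(\xi_0,\dots,\xi_{n-1})\otimes\CC[u_0,\dots,u_{n-1}]$. For $\hh$ we omit the index $0$.

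\begin{lemma}\label{lem:forms}
Every product $\xi_{k_1}\wedge\dots\wedge\xi_{k_r}$ has coefficients in $K$.
\end{lemma}

\begin{proof}
Let $\omega$ be an invariant form. With $s_{ij}$ acting only on coefficients,
\[
\sum_i\dd x_i\wedge T_i\omega=\sum_{i<j}\frac{\dd x_i-\dd x_j}{x_i-x_j}\wedge(1-s_{ij})\omega .
\]
By invariance we may instead let $s_{ij}$ act only on the $\dd x$'s. Then $(1-s_{ij})\omega$ is divisible by $\dd x_i-\dd x_j$, so the sum vanishes. Thus, for any $\varepsilon$, the operator $\sum\dd x_i\wedge Y_i$ equals $\varepsilon\,\dd$ on invariant forms. It follows that $Q_l$ commutes with $\dd$ on these forms when $\varepsilon\ne0$, and hence also when $\varepsilon=0$.

If $\omega$ is invariant, closed and killed by all the $Q_l$, then
\[
(k+1)\,Q_l(\xi_k\wedge\omega)=\dd\,Q_l(u_k\omega)=\delta_{lk}\,\dd\omega=0.
\]
The lemma follows by induction on $r$.
\end{proof}

\subsection{Computing $d_N$}
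Let $\iota_i$ denote contraction with $\partial/\partial x_i$. For $N>0$, the reduced differential $d_N$ of \cite[\S7]{GORS} is the map of filtration degree $N$ which $\sum_i\xt_i^{\,N}\iota_i$ induces on the associated graded. The unreduced one is induced by $\sum_ix_i^N\iota_i$, where $\fF$ is extended to $\Ru=\CC[u_0]\otimes R$ by $f(u_0)=1$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}(3)]
By Lemma~\ref{lem:forms}, the coefficients of $u^\alpha\xi_{k_1}\wedge\dots\wedge\xi_{k_r}$ have $u$-degree exactly $|\alpha|$. So on invariant forms the filtration comes from the multiplicative grading with $f(u_k)=1-k$ and $f(\xi_k)=-k$. This gives the stated algebra and its degrees.

The operator $\sum x_i^N\iota_i$ is contraction with an invariant vector field, so it is an odd derivation which kills the $u_k$. It raises the degree of coefficients by $N$, so $d_N$ is its component raising $u$-degree by $N$. That component is again an odd derivation which kills the $u_k$.

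Put $u(z)=\sum_{k=0}^{n-1}u_kz^k$. By Lemma~\ref{lem:comm} and Proposition~\ref{prop:weyl},
\[
[Q_k,\;x_i-u(T_i)]=T_i^k-T_i^k=0\qquad(0\le k\le n-1).
\]
So $x_i-u(T_i)$ does not raise $u$-degree, while $u(T_i)$ raises it by exactly one. By Lemma~\ref{lem:dual},
\[
d_N\xi_k=\sum_iu(T_i)^N\xi_{k,i}=[z^k]\,u(z)^N .
\]
This is the unreduced formula. In the reduced case $x_i$ is replaced by $\xt_i=x_i-u_0$, and the same argument applies with $u(z)-u_0$ in place of $u(z)$.
\end{proof}

\end{document}
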